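\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\pr}{\operatorname{p}}

\title{A short route from transitivity to horseshoes on the $2$-torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nunes and Tal proved that a transitive homeomorphism of $\T^2$ has a topological horseshoe in two situations: when a power of it is isotopic to the identity and has both fixed and non-fixed periodic points, and when a power of it is isotopic to a Dehn twist and has a periodic point. We give one short proof of both theorems. Two elementary arguments, one by connectedness and one by the Jordan curve theorem, replace the study of transverse trajectories and the theorems on bounded deviations.
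\end{abstract}

\maketitle

\section{Introduction}

A dense orbit is a weak form of dynamical complexity: a minimal translation of the torus has zero entropy and no periodic point. A horseshoe is a strong form. It gives positive entropy and exponentially many periodic points, and by Katok's theorem \cite{Kat80} every $\mathcal C^{1+\alpha}$ diffeomorphism of a closed surface with positive entropy has one. On surfaces, a few periodic orbits can be enough to pass from the weak form to the strong one. Le Calvez and Tal \cite[Corollary J]{LCT22} showed that a transitive orientation preserving homeomorphism of the sphere with three periodic orbits has a horseshoe in the following sense.

\begin{definition}[Topological horseshoe]\label{def:horseshoe}
A compact set $\Delta$, invariant under a positive power $f^q$ of a homeomorphism $f$, is a \emph{topological horseshoe} if $f^q|_\Delta$ and a full two-sided shift on at least two symbols are both factors of a homeomorphism of a compact Hausdorff space, in such a way that:
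\begin{enumerate}
\item the fibers over $\Delta$ have uniformly bounded finite cardinality;
\item the fiber over each $n$-periodic sequence contains an $n$-periodic point.
\end{enumerate}
\end{definition}

Nunes and Tal \cite{NT22} found the counterpart of this result on the torus. Outside the Anosov isotopy classes, every homeomorphism of $\T^2$ has a power isotopic to the identity or to a Dehn twist. In the first case it is not enough to count periodic orbits, since slowing down an irrational linear flow gives transitive maps with zero entropy and any finite number of fixed points. What matters is that two periods occur.

\begin{theoremA}[Nunes--Tal]
Suppose that $f$ is a transitive homeomorphism of $\T^2$, and that some power $g$ of $f$ is isotopic to the identity, fixes a point, and has a periodic point that is not fixed. Then $f$ has a topological horseshoe.
\end{theoremA}

In the second case one only has to exclude aperiodic maps, such as $(x,y)\mapsto(x+y,y+\alpha)$ with $\alpha$ irrational.

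\begin{theoremB}[Nunes--Tal]
Suppose that $f$ is a transitive homeomorphism of $\T^2$, and that some power $g$ of $f$ is isotopic to a Dehn twist and has a periodic point. Then $f$ has a topological horseshoe.
\end{theoremB}

Our purpose is to simplify the proofs. The argument of \cite{NT22} has five cases. The longest, that of a contractible periodic orbit, analyzes transverse trajectories with the forcing theory of \cite{LCT18,LCT22}. The others combine the annulus results of \cite{LCT22} with theorems of Llibre and MacKay \cite{LM91}, Franks \cite{Fra89} and Addas-Zanata \cite{AZ05}, and with the bounded deviation theorems of D\'avalos \cite{Dav18} and of Addas-Zanata, Tal and Garcia \cite{AZTG14}.

Here every horseshoe comes from one statement of \cite{LCT22}: in an annulus without horseshoes, a Birkhoff recurrence class has a single rotation number. This is a deep result, proved by forcing theory, and we use it as a black box. We also quote the classical realization theorems for rational rotation vectors, and the existence of a fixed point linked with a periodic orbit in the plane. None of these results concerns transitivity. The work is done by two facts, which we prove from scratch.
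\begin{enumerate}
\item For a lift of a power of $f$ to the plane or to the annulus, the whole covering space lies in one Birkhoff recurrence class of its compactification. The only possible exception is an annulus lift whose vertical displacements are bounded on exactly one side (Lemma \ref{lem:class}).
\item In the exceptional case, two fixed points with different rotation numbers force a positive vertical speed (Lemmas \ref{lem:cross} and \ref{lem:speed}). A change of lift then removes the exception.
\end{enumerate}
With the first fact, the contractible case takes a few lines. With the second, the other four cases become a single proposition, whose proof uses none of \cite{Dav18,AZTG14,LM91}.

Several ideas are taken from \cite{NT22}: covering $\T^2$ by finitely many $\omega$-limit sets and lifting them, separating contractible from essential orbits, puncturing the plane at a fixed point, and, for Dehn twists, changing the lift and comparing a fixed point with its vertical translate. The statement of Lemma \ref{lem:speed} follows from \cite{Dav18,AZTG14}, so our contribution there is the proof. Joining pieces of orbits by making arcs cross is the principle behind \cite{LCT18}. Le Calvez \cite[Proposition 3.2]{LC20} obtains periodic points from a twist and a one-way drift in higher genus, and fixed points whose rotation numbers differ by at least $3$ appear in the criteria for chaos of Passeggi and Tal \cite{PT23}.

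Section \ref{sec:prelim} states the quoted results and Section \ref{sec:lifts} proves the two facts. Theorems A and B are deduced in Sections \ref{sec:A} and \ref{sec:B}.

\section{Preliminaries}\label{sec:prelim}

We write $\T^n=\R^n/\Z^n$ and $\A=\T^1\times\R$. The second coordinate on $\A$ is $\pr_2$, and $T(x,y)=(x,y+1)$ generates the deck group of $\A\to\T^2$. We compactify $\R^2$ to a sphere by adding its end $\infty$, and $\A$ by adding its upper and lower ends $N$ and $S$, with $\pr_2(N)=+\infty$ and $\pr_2(S)=-\infty$. A homeomorphism and its extension to the sphere have the same name. An \emph{arc} is an injective path.

A homeomorphism $f$ of $\T^2$ is transitive if and only if $\omega_f(z)=\T^2$ for some $z$. The hypotheses of Theorems A and B pass from $g$ to $g^{-1}$, so we only consider positive powers of $f$.

Given a homeomorphism $F$ of the sphere, write $x\to x'$ if for all neighborhoods $W$ of $x$ and $W'$ of $x'$ there is $n\ge1$ with $F^n(W)\cap W'\ne\emptyset$. Two points are in the same \emph{Birkhoff recurrence class} if they belong to a cycle $x_1\to\dots\to x_k\to x_1$. Distinct classes are disjoint, and each $\omega$-limit set lies in one class.

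\begin{remark}\label{rem:project}
If a lift of a power of $f$ has a topological horseshoe, then so does $f$. Indeed, the restriction of a covering map to a compact set has fibers of bounded cardinality, so the projected set satisfies Definition \ref{def:horseshoe}.
\end{remark}

\subsection{Rotation theory on the annulus}

Let $F$ be a homeomorphism of $\A$ isotopic to the identity, that is, preserving the orientation and each end, and let $\check F$ be a lift to $\R^2$. If $z$ is periodic, its lifts satisfy $\check F^s(\check z)=\check z+(r,0)$ for some integers $r$ and $s\ge1$, and its \emph{rotation number} is $\rot(z)=r/s$. Whether two periodic points have the same rotation number depends neither on the lift nor on the coordinates on the annulus. The next statement is Theorem B of \cite{LCT22}, restricted to periodic points.

\begin{theorem}[Le Calvez--Tal]\label{thm:LCT}
Let $F$ be an orientation preserving homeomorphism of $\Sph$ fixing two distinct points $N$ and $S$. If one Birkhoff recurrence class of $F$ contains two periodic points of the annulus $\Sph\setminus\{N,S\}$ with different rotation numbers, then $F$ has a topological horseshoe in this annulus.
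\end{theorem}

In the plane, the following result provides the annulus. Only an easy case of it is needed; see Remark \ref{rem:link}.

\begin{theorem}[Le Calvez \cite{LC08}]\label{thm:link}
If an orientation preserving homeomorphism of $\R^2$ has a periodic point $z$ that is not fixed, then it has a fixed point $c$ such that the rotation number of $z$ in $\R^2\setminus\{c\}$ is not an integer.
\end{theorem}

\subsection{Rotation theory on the torus}

Call a homeomorphism $F$ of $\A$ \emph{toral} if it lifts a homeomorphism of $\T^2$ isotopic to $(x,y)\mapsto(x+my,y)$ for some $m\in\Z$, which we call its \emph{twist}. Such a map is isotopic to the identity and commutes with $T$. Its lifts to $\R^2$ satisfy $\check F(\check z+(0,1))=\check F(\check z)+(m,1)$, so
\begin{equation}\label{eq:twist}
\rot(Tz)=\rot(z)+m\qquad\text{for every fixed point $z$ of $F$.}
\end{equation}
We say that $F$ is \emph{bounded above}, or \emph{below}, if the set of displacements
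\[
\{\pr_2(F^n(z))-\pr_2(z) : z\in\A,\ n\ge0\}
\]
is. The sequence $D_F(n)=\max_z\,(\pr_2(F^n(z))-\pr_2(z))$ is subadditive, so the \emph{maximal speed} $\lambda(F)=\lim D_F(n)/n$ exists.

\begin{theorem}\label{thm:realize}
Let $F$ be toral with twist $m$, and let $\check F$ be a lift to $\R^2$.
\begin{enumerate}
\item \textup{(Misiurewicz--Ziemian \cite{MZ89}, Franks \cite{Fra89}.)} If $m=0$, the set $\rho(\check F)$ of limits of sequences $(\check F^{n_k}(\check z_k)-\check z_k)/n_k$ with $n_k\to\infty$ is compact and convex. For each rational vector $v$ in its interior there are $\check z$ and $s\ge1$ with $sv\in\Z^2$ and $\check F^s(\check z)=\check z+sv$.
\item \textup{(Doeff \cite{Doe97}; see also \cite{AZ05}.)} If $m\ne0$, the set $\rho_V(F)$ of limits of sequences $(\pr_2(F^{n_k}(z_k))-\pr_2(z_k))/n_k$ with $n_k\to\infty$ is an interval. For each rational number $v$ in its interior there are $z$ and $s\ge1$ with $sv\in\Z$ and $F^s(z)=T^{sv}(z)$.
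\end{enumerate}
\end{theorem}

\section{Lifts of torus homeomorphisms}\label{sec:lifts}

This section uses none of the theorems quoted above.

\subsection{Birkhoff recurrence classes}

Transitivity enters the paper only through the next lemma.

\begin{lemma}\label{lem:class}
Let $f$ be a transitive homeomorphism of $\T^2$, and let $F:M\to M$ be a lift of $h=f^q$. Assume that either
\begin{enumerate}
\item $M=\R^2$ and $h$ is isotopic to the identity, or
\item $M=\A$, and $F$ is toral and is bounded on both sides or on neither side.
\end{enumerate}
Then $M$ lies in a single Birkhoff recurrence class of the extension of $F$ to the sphere.
\end{lemma}

\begin{proof}
In both cases $F$ commutes with the deck translations of $\pi:M\to\T^2$. It suffices to cover $M$ by a locally finite family of closed sets, each contained in a class. Indeed, the trace of each class on $M$ is then open and closed, and $M$ is connected.

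Take $z$ with $\omega_f(z)=\T^2$. The closed sets $X_r=\omega_h(f^r(z))$, $0\le r<q$, cover $\T^2$, so it is enough to find such a family covering each $\pi^{-1}(X_r)$. Let $u\in M$ be a lift of $f^r(z)$.

If the forward orbit of $u$ is bounded, then $\omega_F(u)$ is compact and projects onto $X_r$. Its deck translates are $\omega$-limit sets, and they form the required family.

If the forward orbit of $u$ is unbounded, we show that $\pi^{-1}(X_r)$ itself lies in one class. Let $x\in\pi^{-1}(X_r)$ and let $W$ be a bounded neighborhood of $x$. For arbitrarily large $n$, some deck translate of $F^n(u)$ lies in $W$. The forward orbit of this point is unbounded. Its backward orbit contains a translate of $\{u,F(u),\dots,F^{n-1}(u)\}$, whose diameter tends to infinity with $n$. Hence $\bigcup_{n\ge1}F^n(W)$ and $\bigcup_{n\ge1}F^{-n}(W)$ are both unbounded. As $W$ is arbitrarily small and $M$ has at most two ends, there are ends $e,e'$ with
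\[
e'\to x\to e .
\]
If $M=\R^2$, this puts $x$ in the class of $\infty$. If $M=\A$, the unbounded orbit and (2) show that $F$ is bounded on neither side. Translating by powers of $T$ orbit segments with very large positive or negative displacement, we get $S\to N$ and $N\to S$. So $x$ is in the common class of $N$ and $S$.
\end{proof}

\subsection{Displacements bounded on one side}

In this subsection $F$ is toral and bounded below, and has fixed points $a,b\in\A$ with $|\rot(a)-\rot(b)|\ge3$. We work in the sphere $\A\cup\{N,S\}$.

Choose $C\ge0$ such that $\pr_2(F^n(z))\ge\pr_2(z)-C$ for all $z$ and all $n\ge0$. Fix $L>C+|\pr_2(a)|+|\pr_2(b)|$ and consider the closed disks
\[
P=\{\pr_2\le-L\}\subset P'=\{\pr_2\le C-L\},\qquad
Q=\{\pr_2\ge L\}\subset Q'=\{\pr_2\ge L-C\}.
\]
The disks $P'$ and $Q'$ are disjoint and avoid $a$ and $b$, and
\begin{equation}\label{eq:trap}
F^{-n}(P)\subset P',\qquad F^n(Q)\subset Q'\qquad\text{for all } n\ge0 .
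\end{equation}

\begin{lemma}\label{lem:cross}
Let $\gamma$ be an arc from $S$ to $Q$ contained in an iterate of $P$, and let $\delta$ be an arc from $N$ to $P$ contained in an iterate of $Q$. Then $\delta$ meets $\gamma\cup F(\gamma)$.
\end{lemma}

\begin{proof}
Fix a path $\alpha$ in $\A$ from $a$ to $b$, and write $\wedge$ for the algebraic intersection number. For a loop $\Gamma$ avoiding $a$ and $b$, the integer $\Gamma\wedge\alpha$ is the class of $\Gamma$ in $H_1(\Sph\setminus\{a,b\})\simeq\Z$. It has two properties.
\begin{enumerate}
\item[(i)] If $\Gamma$ is a Jordan curve, then $|\Gamma\wedge\alpha|\le1$.
\item[(ii)] If $\Gamma$ lies in a finite union of iterates of $P$, or in a finite union of iterates of $Q$, then $\Gamma\wedge\alpha=0$. Indeed, by \eqref{eq:trap} such a union lies in $F^n(P')$ or in $F^{-n}(Q')$ for large $n$, and these are disks avoiding $a$ and $b$.
\end{enumerate}

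Suppose that $\delta$ is disjoint from $\gamma\cup F(\gamma)$. Stop $\gamma$ at its first point in $Q$, and $\delta$ at its first point in $P$. Extend $\gamma$ inside $Q$ to a path $\bar\gamma$ from $S$ to $N$, and extend $\delta$ inside $P$ to a path $\bar\delta$ from $N$ to $S$. We claim that the loops $\Gamma_i=F^i(\bar\gamma)\,\bar\delta$ satisfy
\begin{equation}\label{eq:one}
|\Gamma_i\wedge\alpha|\le1\qquad\text{for } i=0,1 .
\end{equation}

Fix $i$. The disks $P$ and $F^i(Q)$ are disjoint by \eqref{eq:trap}. Let $\gamma_*$ be the final part of $F^i(\gamma)$, starting at its last point in $P$. Let $\delta_*$ be the final part of $\delta$, starting at its last point in $F^i(Q)$. These two arcs are disjoint, and each joins the two disks and meets them only at its endpoints. Up to the choice of base point,
\[
\Gamma_i=\gamma_*\,\eta\,\delta_*\,\theta ,
\]
where the path $\eta\subset F^i(Q)\cup\delta$ has both ends in $F^i(Q)$, and the path $\theta\subset P\cup F^i(\gamma)$ has both ends in $P$. Replace $\eta$ by an arc in $F^i(Q)$ and $\theta$ by an arc in $P$, keeping their endpoints. By (ii), the intersection number with $\alpha$ does not change. The new loop is a Jordan curve, so (i) gives \eqref{eq:one}.

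On the other hand,
\[
\Gamma_1\wedge\alpha-\Gamma_0\wedge\alpha
=F(\bar\gamma)\wedge\alpha-\bar\gamma\wedge\alpha
=\bar\gamma\wedge\bigl(F^{-1}(\alpha)\,\alpha^{-1}\bigr).
\]
Lifting to $\R^2$ shows that the loop $F^{-1}(\alpha)\,\alpha^{-1}$ winds $\rot(a)-\rot(b)$ times around $\A$. Since $\bar\gamma$ joins $S$ to $N$, the right side has absolute value at least $3$. This contradicts \eqref{eq:one}.
\end{proof}

\begin{lemma}\label{lem:speed}
If $F$ is not bounded above, then $\lambda(F)>0$.
\end{lemma}

\begin{proof}
Since $F$ commutes with $T$ and is not bounded above, there is $k\ge1$ such that $F^k(P)$ meets $T(Q)$. So the disk $F^{-k}(T(Q))\subset F^{-k}(Q)$ contains an arc $\delta$ from $N$ to $P$.

Suppose that $F^n(T^{-j}(P))$ meets $Q$, for some $j\ge0$. This disk lies in $F^n(P)$ and contains an arc $\gamma$ from $S$ to $Q$. By Lemma \ref{lem:cross}, $F^i(\gamma)$ meets $\delta$ for some $i\in\{0,1\}$. Applying $T^{-1}F^k$, we find that $F^{n+k+i}(T^{-j-1}(P))$ meets $Q$.

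Starting from $j=0$ and $n_0=k$, we obtain an increasing sequence $n_j\le(j+1)(k+1)$ such that $F^{n_j}(T^{-j}(P))$ meets $Q$. Thus $D_F(n_j)\ge j$, and $\lambda(F)\ge1/(k+1)$.
\end{proof}

\section{Proof of Theorem A}\label{sec:A}

We begin with the statement that serves both theorems.

\begin{proposition}\label{prop:main}
Let $f$ be a transitive homeomorphism of $\T^2$. If a power of $f$ has a toral lift $F$ with two fixed points $a,b\in\A$ of different rotation numbers, then $f$ has a topological horseshoe.
\end{proposition}

\begin{proof}
Replacing $F$ by $F^3$, we may assume that $|\rot(a)-\rot(b)|\ge3$.

Suppose first that $F$ is bounded on both sides or on neither side. By Lemma \ref{lem:class}, $a$ and $b$ are in the same Birkhoff recurrence class. Theorem \ref{thm:LCT} and Remark \ref{rem:project} give the horseshoe.

Otherwise, conjugating by $z\mapsto-z$ if necessary, we may assume that $F$ is bounded below and not above. Then $\lambda=\lambda(F)>0$ by Lemma \ref{lem:speed}. We claim that there are positive integers $p,s$ with $p/s<\lambda$ such that
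\[
G=T^{-p}F^s
\]
has two fixed points with different rotation numbers. Let $m$ be the twist of $F$.
\begin{itemize}
\item If $m=0$, then $\rho(\check F)$ contains the triangle with vertices $(\rot(a),0)$, $(\rot(b),0)$ and $(t,\lambda)$, for some $t\in\R$. Apply Theorem \ref{thm:realize}(1) to two distinct rational vectors in the interior of this triangle with the same second coordinate. Let $s$ be a common period of the two resulting orbits in $\T^2$, and write that coordinate as $p/s$.
\item If $m\ne0$, then $[0,\lambda]\subset\rho_V(F)$, and Theorem \ref{thm:realize}(2) gives $p$, $s$ and a fixed point $z$ of $G$. The twist of $G$ is $sm\ne0$, so $z$ and $T(z)$ have different rotation numbers by \eqref{eq:twist}.
\end{itemize}
The map $G$ is again a toral lift of a power of $f$. It is not bounded below, because $G^n(a)=T^{-pn}(a)$. It is not bounded above, because $\lambda(G)=s\lambda-p>0$. So the first case applies to $G$.
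\end{proof}

Now let $f$ and $g$ be as in Theorem A. Choose a lift $\check g$ of $g$ to $\R^2$ with a fixed point $\check z_0$, and let $\check z_1$ be a lift of a point of least period $k\ge2$ for $g$. Then
\[
\check g^k(\check z_1)=\check z_1+v\qquad\text{for some } v\in\Z^2 .
\]

\subsection{The essential case: $v\ne0$}

After conjugating $f$ by an element of $\operatorname{SL}(2,\Z)$, we may assume that $v=(d,0)$ with $d\ne0$. Then $\check g^k$ induces a toral lift of $g^k$. The projections of $\check z_0$ and $\check z_1$ to $\A$ are fixed points of this lift, with rotation numbers $0$ and $d$. Proposition \ref{prop:main} applies.

\subsection{The contractible case: $v=0$}

Here $\check z_1$ is periodic for $\check g$ and is not fixed. By Theorem \ref{thm:link}, there is a fixed point $c$ of $\check g$ such that the rotation number of $\check z_1$ in $\R^2\setminus\{c\}$ is not an integer. The point $c+(1,0)$ is fixed, so its rotation number in this annulus is an integer. By Lemma \ref{lem:class}, the two points lie in the same Birkhoff recurrence class of $\check g$ on $\R^2\cup\{\infty\}$. Theorem \ref{thm:LCT}, with $c$ and $\infty$ as the two ends, gives a topological horseshoe for $\check g$ in $\R^2\setminus\{c\}$. By Remark \ref{rem:project}, $f$ has one too. This proves Theorem A. \qed

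\begin{remark}\label{rem:link}
We only used that $\check z_1$ and $c+(1,0)$ have different rotation numbers around $c$. The following standard argument gives this without \cite{LC08}.

By \cite{BCLR20,LC05} there are a $\Z^2$-equivariant isotopy from the identity to $\check g$, and an oriented foliation of the complement of the set $X$ of points fixed throughout the isotopy, with the following property. The trajectory of each point of $\R^2\setminus X$ is homotopic in $\R^2\setminus X$, relative to its endpoints, to a path crossing the leaves from right to left. The orbit of $\check z_1$ thus yields a transverse loop $\Gamma$, which we perturb to have finitely many self-intersections.

The winding number of $\Gamma$ takes finitely many values, and it jumps in the same direction each time a leaf crosses $\Gamma$. So a leaf meeting $\Gamma$ has a half-leaf inside a component $U$ of $\R^2\setminus\Gamma$ with nonzero winding number. The set $U$ is a bounded open disk. It contains the limit set of the half-leaf, since accumulating on $\Gamma$ would force another crossing. By the Poincar\'e--Bendixson theorem, $U$ contains a point $c\in X$. Along the isotopy, $\check z_1$ has nonzero rotation number around $c$, while $c+(1,0)\in X$ does not move.
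\end{remark}

\section{Proof of Theorem B}\label{sec:B}

Let $f$ and $g$ be as in Theorem B. After a linear change of coordinates, $g$ is isotopic to $(x,y)\mapsto(x+my,y)$ with $m\ne0$. Let $k$ be the period of a periodic point of $g$, let $a\in\A$ be a lift of that point, and let $F$ be the lift of $g^k$ to $\A$ that fixes $a$. Then $F$ is toral with twist $km\ne0$. By \eqref{eq:twist}, its fixed points $a$ and $T(a)$ have different rotation numbers. Proposition \ref{prop:main} shows that $f$ has a topological horseshoe. \qed

\begin{thebibliography}{AZTG14}

\bibitem[AZ05]{AZ05} S. Addas-Zanata, \emph{Some extensions of the Poincar\'e--Birkhoff theorem to the cylinder and a remark on mappings of the torus homotopic to Dehn twists}, Nonlinearity \textbf{18} (2005), 2243--2260.

\bibitem[AZTG14]{AZTG14} S. Addas-Zanata, F. A. Tal and B. A. Garcia, \emph{Dynamics of homeomorphisms of the torus homotopic to Dehn twists}, Ergodic Theory Dynam. Systems \textbf{34} (2014), 409--422.

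\bibitem[BCLR20]{BCLR20} F. B\'eguin, S. Crovisier and F. Le Roux, \emph{Fixed point sets of isotopies on surfaces}, J. Eur. Math. Soc. \textbf{22} (2020), 1971--2046.

\bibitem[D\'av18]{Dav18} P. D\'avalos, \emph{On annular maps of the torus and sublinear diffusion}, J. Inst. Math. Jussieu \textbf{17} (2018), 913--978.

\bibitem[Doe97]{Doe97} H. E. Doeff, \emph{Rotation measures for homeomorphisms of the torus homotopic to a Dehn twist}, Ergodic Theory Dynam. Systems \textbf{17} (1997), 575--591.

\bibitem[Fra89]{Fra89} J. Franks, \emph{Realizing rotation vectors for torus homeomorphisms}, Trans. Amer. Math. Soc. \textbf{311} (1989), 107--115.

\bibitem[Kat80]{Kat80} A. Katok, \emph{Lyapunov exponents, entropy and periodic orbits for diffeomorphisms}, Publ. Math. IH\'ES \textbf{51} (1980), 137--173.

\bibitem[LC05]{LC05} P. Le Calvez, \emph{Une version feuillet\'ee \'equivariante du th\'eor\`eme de translation de Brouwer}, Publ. Math. IH\'ES \textbf{102} (2005), 1--98.

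\bibitem[LC08]{LC08} P. Le Calvez, \emph{Pourquoi les points p\'eriodiques des hom\'eomorphismes du plan tournent-ils autour de certains points fixes?}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{41} (2008), 141--176.

\bibitem[LC20]{LC20} P. Le Calvez, \emph{Conservative surface homeomorphisms with finitely many periodic points}, arXiv:2008.00306.

\bibitem[LCT18]{LCT18} P. Le Calvez and F. A. Tal, \emph{Forcing theory for transverse trajectories of surface homeomorphisms}, Invent. Math. \textbf{212} (2018), 619--729.

\bibitem[LCT22]{LCT22} P. Le Calvez and F. A. Tal, \emph{Topological horseshoes for surface homeomorphisms}, Duke Math. J. \textbf{171} (2022), 2519--2626; arXiv:1803.04557.

\bibitem[LM91]{LM91} J. Llibre and R. S. MacKay, \emph{Rotation vectors and entropy for homeomorphisms of the torus isotopic to the identity}, Ergodic Theory Dynam. Systems \textbf{11} (1991), 115--128.

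\bibitem[MZ89]{MZ89} M. Misiurewicz and K. Ziemian, \emph{Rotation sets for maps of tori}, J. London Math. Soc. (2) \textbf{40} (1989), 490--506.

\bibitem[NT22]{NT22} P. V. Nunes and F. A. Tal, \emph{Transitivity and the existence of horseshoes on the $2$-torus}, arXiv:2206.02740.

\bibitem[PT23]{PT23} A. Passeggi and F. A. Tal, \emph{Conditions implying annular chaos}, arXiv:2305.02963.

\end{thebibliography}

\end{document}
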